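# Unification and Admissibility with Parameters from Pairs and Short Cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the modal logic of a deterministic successor, a unifier with parameters is a rule that labels each position of a word after reading finitely many letters. The existence of such a rule is known to be decidable, by a reduction to homomorphisms from de Bruijn graphs, but its complexity was not known. We determine it. It is enough to examine pairs of vertices and cycles of polynomial length, and a homomorphism, if there is one, exists in polynomial dimension. The problem on graphs is $\Sigma_2^p$-complete. Consequently, for the next fragment of linear temporal logic and for $\mathsf{Alt}_1$, unifiability with parameters is $\Sigma_2^{\exp}$-complete and admissibility is $\Pi_2^{\exp}$-complete, already with one parameter.

## 1 Introduction

Unification is the problem of solving equations in a logic. Given a formula with variables and parameters, one looks for formulas to put in place of the variables so that the result is valid. Admissibility asks whether every solution of one formula also solves another. For a large class of transitive modal logics, Jeřábek [8] classified the complexity of both problems. Without transitivity the picture is less complete, and for the basic logic $\mathsf K$ unification was recently shown to be undecidable [10].

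The simplest non-transitive logics are those of deterministic frames. In $\mathsf{Alt}_1$ every world has at most one successor. In the next fragment $\mathsf X$ of linear temporal logic it has exactly one. Balbiani and Tinchev [2] showed that unifiability without parameters in $\mathsf{Alt}_1$ is in PSPACE, and unification types in this family are studied in [3].

Parameters turn the problem into one about words. Van Gool, Marti and Sweering [6,7] reduced unifiability in $\mathsf X$ to the *de Bruijn graph mapping problem*: given an edge-labelled graph, does some de Bruijn graph map homomorphically into it? They proved this problem decidable. Their criterion ranges over all sets of vertices and all words, and checking it directly takes exponential time on graphs, hence doubly exponential time on formulas. To our knowledge, no exact complexity was known for either problem.

The aim of this paper is to close this gap. We contribute:

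1. a criterion that involves only pairs of vertices and short cycles, with a polynomial bound on the dimension of the de Bruijn graph (Section 3),
2. a proof that the mapping problem is $\Sigma_2^p$-complete, already over two letters (Section 4),
3. a proof that unifiability with parameters in $\mathsf X$ and $\mathsf{Alt}_1$ is $\Sigma_2^{\exp}$-complete, with unifiers of singly exponential depth (Section 5.1),
4. a proof that admissibility with parameters in both logics is $\Pi_2^{\exp}$-complete (Section 5.2).

Section 2 recalls the passage from formulas to graphs. All proofs are in the appendix.

## 2 From Formulas to de Bruijn Graphs

Let $\Sigma$ be a finite non-empty alphabet. A *history* is a left-infinite word over $\Sigma$, and $xa$ is the history $x$ followed by the letter $a$. A function on histories has *memory* $n$ if it depends only on the last $n$ letters.

**Definition 2.1.** A *$\Sigma$-graph* is a finite set $V$ with edges $v\xrightarrow{a}v'$ labelled in $\Sigma$. A *de Bruijn map* into it is a function $h$ of finite memory from histories to $V$ such that $h(x)\xrightarrow{a}h(xa)$ for all $x$ and $a$.

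A de Bruijn map of memory $n$ is the same thing as a homomorphism from the de Bruijn graph with vertex set $\Sigma^n$.

Formulas are built with $\bot$, $\to$ and $\Box$ from two kinds of atoms, variables and parameters. Substitutions act on variables only. Throughout, $L$ is $\mathsf X$ or $\mathsf{Alt}_1$, viewed as the set of formulas valid on the corresponding frames.

**Definition 2.2.** A *unifier* of $\varphi$ is a substitution $\theta$ with $\theta\varphi\in L$. A rule $\varphi/\psi$ is *admissible* if every unifier of $\varphi$ is a unifier of $\psi$.

Pointed models can be written as histories. For a finite set $A$ of atoms, let $\Sigma_A$ consist of the valuations of $A$. For $\mathsf{Alt}_1$, each valuation also carries a flag *go* or *stop*. For $\mathsf X$, all letters count as *go*. The history $xa$ denotes a world with valuation $a$. Its successor is the world denoted by $x$ if $a$ is a go letter, and it has no successor otherwise.

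Write $[\chi](x)\in\{0,1\}$ for the truth value of $\chi$ at $x$. Every pointed model unravels into such a chain, so a formula over $A$ is in $L$ exactly when it is true at all histories. A formula of modal depth $d$ has memory $d+1$.

Conversely, say that a function *respects stops* if it does not depend on the letters that precede a stop letter. A Boolean function of memory $n$ that respects stops is $[\chi]$ for a formula $\chi$ of depth at most $n$: take the disjunction of the descriptions of the finite words on which it is true.

**Definition 2.3.** Let $\varphi,\psi$ have parameters in $P$, and let $A\supseteq P$. The vertices of the *type graph* $G^A_{\varphi,\psi}$ are the truth assignments $\tau$ to the subformulas of $\varphi$ and $\psi$ that respect $\bot$ and $\to$ and satisfy $\tau(\varphi)=1$. For $a\in\Sigma_A$, there is an edge $\tau\xrightarrow{a}\tau'$ if $\tau'$ agrees with $a$ on the parameters and, for every subformula $\Box\chi$,

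$$\tau'(\Box\chi)=\begin{cases}\tau(\chi)&\text{if $a$ is a go letter,}\\ 1&\text{if $a$ is a stop letter.}\end{cases}$$

The next proposition adapts the reduction of [6,7] to stop letters and rules.

**Proposition 2.4.**

1. If $\theta$ is a unifier of $\varphi$ with values over $A$, then $x\mapsto(\chi\mapsto[\theta\chi](x))$ is a de Bruijn map into $G^A_{\varphi,\psi}$.
2. If $h$ is a de Bruijn map of memory $n$ into $G^A_{\varphi,\psi}$ and $x^*$ is a history, then $\varphi$ has a unifier $\theta$ of depth at most $n$ with $[\theta\psi](x^*)=h(x^*)(\psi)$.

In particular, $\varphi$ is unifiable if and only if there is a de Bruijn map into $G^P_{\varphi,\varphi}$.

## 3 Pairs and Short Cycles

In this section, we first recall what earlier criteria require. We then state a criterion with polynomial bounds and explain how it produces a de Bruijn map.

### 3.1 Earlier Criteria

A de Bruijn map has to forget the distant past, and it has to send periodic histories to cycles of the same period. The criterion of [6] expresses this by one condition on the graph of subsets and one condition on cycles for every word. In substance, it is the equivalence of items 1 and 2 of Theorem 3.3 below, with sets in place of pairs.

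For two-sided windows, Salo and Törmä [11] decide a related problem, the existence of a section of a block map. They combine a condition on periodic points with Krieger's marker lemma [9]. We follow the same division into periodic and aperiodic parts of a word. What we need in addition is that every step has polynomial cost.

### 3.2 Witnesses

A non-empty set $S$ of vertices is *total* if each of its vertices has an $a$-successor in $S$ for every letter $a$. In the next two definitions, all edges and paths lie inside $S$.

**Definition 3.1.** Let $M_0$ be the diagonal of $S\times S$. Let $M_{i+1}$ consist of $M_i$ and all pairs $(v,w)$ such that, for every letter $a$, there are edges $v\xrightarrow{a}v'$ and $w\xrightarrow{a}w'$ with $(v',w')\in M_i$. The set $S$ is *mergeable* if it is total and $M_i=S\times S$ for some $i$.

This describes a game in which an opponent announces letters, and we move two tokens along edges until they meet.

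**Definition 3.2.** An *anchor* of a non-empty word $u$ is a vertex $v\in S$ that has a closed walk labelled $u$, and that can be reached from every vertex of $S$ by a path labelled by a power of $u$. A *witness* is a mergeable set $S$ with an anchor for every non-empty word of length at most $|S|^3$.

For example, the complete loopless graph on three vertices over one letter is mergeable, because any two vertices have a common successor. Its single letter has no anchor. This example is at the heart of the lower bound in Section 4.

Let $\lambda=\max(1,\lceil\log_2|\Sigma|\rceil)$.

**Theorem 3.3.** For a $\Sigma$-graph $G$ with vertex set $V$, the following are equivalent.

1. There is a de Bruijn map into $G$.
2. Some mergeable set has an anchor for every non-empty word.
3. $G$ has a witness.
4. There is a de Bruijn map into $G$ of memory $24\lambda|V|^6$.

The necessity of these conditions is the easy part.

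**Lemma 3.4.** The image of a de Bruijn map is mergeable, is strongly connected, and has an anchor for every non-empty word.

### 3.3 From Witnesses to de Bruijn Maps

Fix a witness $S$, and put $s=|S|$ and $T=s^3$. For $z\in\Sigma^{\mathbb Z}$, write $z[i,j]=z_i\cdots z_j$, and write $z_{\le t}$ for the history that ends with $z_t$.

**Definition 3.5.** A *strategy with window $W$* assigns to each $v\in S$ and each history $xa$ an $a$-successor $\sigma(v,xa)\in S$ of $v$, depending only on $v$ and the last $W$ letters of $xa$. Its *run* over an interval of times is the composite of the maps $\sigma(-,z_{\le t})$ for $t$ in that interval. It is *$N$-forgetful* if, for every $z$, its run over any $N$ consecutive times is a constant map.

**Lemma 3.6.** An $N$-forgetful strategy with window $W$ gives a de Bruijn map $h$ of memory $N+W$ with $h(xa)=\sigma(h(x),xa)$.

We have two ways to make all tokens meet. The first needs an agreed starting time. It merges one pair after another, as in the classical construction of reset words [4].

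**Lemma 3.7 (Merging).** There are maps $f_w\colon S\to S$, for $1\le|w|\le T$, such that $v\xrightarrow{a}f_{wa}(v)$ for all $v$, and

$$f_{a_1\cdots a_T}\circ\cdots\circ f_{a_1a_2}\circ f_{a_1}$$

is constant for every word $a_1\cdots a_T$.

The second way needs no starting time, but works only on periodic input.

**Lemma 3.8 (Steering).** There is a strategy $\rho$ with window $2T$ whose run over $[i,j]$ is constant whenever $j-i+1\ge sT$ and $z[i-2T+1,j]$ has a period at most $T$.

Starting times are provided by markers. The usual proof of the marker lemma goes through the words of a given length one by one, which leads to an exponential window. We go through their bits instead, using the ruling set construction of Awerbuch, Goldberg, Luby and Plotkin [1]. Put $K=2\lambda T^2$.

**Lemma 3.9 (Markers).** To every $z$ one can assign, in a shift-invariant way, a set $D\subseteq\mathbb Z$ of *markers* such that:

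1. whether $t\in D$ depends only on $z[t-K-2T+1,\,t+K]$;
2. any $2K+1$ consecutive integers include a marker;
3. if $m_1<\dots<m_r$ are markers with $r\ge2$ and all gaps $m_{i+1}-m_i$ at most $T$, then $z[m_1-2T+1,\,m_r]$ has a period at most $T$.

A long gap between markers leaves time for merging. A long stretch without such a gap is periodic, so steering applies. Markers depend on future letters, and we therefore consult them with a delay.

**Proposition 3.10.** Every witness $S$ carries an $N$-forgetful strategy with window $W$, where $N+W\le24\lambda|S|^6$.

## 4 Complexity for Graphs

Theorem 3.3 gives a $\Sigma_2^p$ algorithm: guess a mergeable set, then check the anchors of all short words. In this section, we show that both quantifiers are needed.

We reduce from the truth of sentences

$$\Phi=\exists\alpha_1\ldots\alpha_m\ \forall\beta_1\ldots\beta_m\ (C_1\vee\dots\vee C_m),\tag{$*$}$$

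where $m\ge1$ and each $C_t$ is a conjunction of literals. This problem is $\Sigma_2^p$-complete [12]. The three counts are made equal by padding.

**Definition 4.1.** The graph $G_\Phi$ has the letters $0,1,\#,c_1,\dots,c_m$. Its vertices are:

- a vertex $o$;
- the literals $\alpha_i$ and $\neg\alpha_i$;
- the triples $(t,j,k)$ with $t\in\{1,\dots,m,*\}$, $0\le j\le m$ and *colour* $k\in\{0,1,2\}$.

A literal *contains* itself, and a triple with $t\neq *$ *contains* the literals of $C_t$. The other vertices contain nothing. The edges are as follows.

- **Bits $b\in\{0,1\}$.** For $j<m$, there is an edge $(t,j,k)\xrightarrow{b}(*,j+1,k)$. If moreover $t\ne*$ and setting $\beta_{j+1}=b$ makes no literal of $C_t$ false, there is also an edge $(t,j,k)\xrightarrow{b}(t,j+1,k)$. Every vertex that is not a triple with $j<m$ has a single $b$-edge, to $o$.
- **The letter $\#$.** Every vertex has an edge to every triple $(t,0,k)$, except that $(*,m,k)$ has no edge to a triple of colour $k$.
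- **The letter $c_i$.** A vertex has an edge to $\ell\in\{\alpha_i,\neg\alpha_i\}$ unless it contains the negation of $\ell$.

The letters $c_i$ force a witness to contain exactly one of $\alpha_i$ and $\neg\alpha_i$, so a witness chooses the existential variables. The word $\#b_1\cdots b_m$ chooses the universal ones. A token can keep its colour from one round of this word to the next only by verifying a term.

**Lemma 4.2.** There is a de Bruijn map into $G_\Phi$ if and only if $\Phi$ is true.

To obtain a single parameter, we need a binary alphabet.

**Lemma 4.3.** From a $\Sigma$-graph $G$ with vertex set $V$, one can construct in polynomial time a $\{0,1\}$-graph $G'$ with vertex set $\{0,1\}^{4\lambda+6}\times V$, such that there is a de Bruijn map into $G'$ if and only if there is one into $G$. An edge of $G'$ can be tested in time polynomial in $\lambda$ and $\log|V|$, using at most one edge test in $G$.

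**Theorem 4.4.** The de Bruijn graph mapping problem is $\Sigma_2^p$-complete. It remains so over the alphabet $\{0,1\}$.

## 5 Complexity for Formulas

In this section, we transfer these results to the two logics. The class $\Sigma_2^{\exp}=\mathrm{NEXP}^{\mathrm{NP}}$ consists of the languages accepted in time $2^{\mathrm{poly}(n)}$ by alternating machines with an existential phase followed by a universal phase. The class $\Pi_2^{\exp}$ consists of their complements.

### 5.1 Unification

A type graph is exponentially larger than its formula. Conversely, a short formula can describe an exponentially large graph.

**Lemma 5.1.** Given a Boolean circuit for the edge relation of a $\{0,1\}$-graph $G$ on $\{0,1\}^r$, one can compute in polynomial time a formula with one parameter that is unifiable in $L$ if and only if there is a de Bruijn map into $G$. A unifier of depth $d$ gives a map of memory $d+1$.

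**Theorem 5.2.** Unifiability with parameters in $\mathsf X$ and in $\mathsf{Alt}_1$ is $\Sigma_2^{\exp}$-complete, already for one parameter. Every unifiable $\varphi$ has a unifier of modal depth $2^{O(|\varphi|)}$.

**Example 5.3.** Exponential depth cannot be avoided. Take the vertices $0,\dots,M$ with $M=2^r-1$, and the edges $j\xrightarrow{1}0$ and $j\xrightarrow{0}\min(j+1,M)$. The unique de Bruijn map counts trailing zeros up to $M$, so it needs memory $M$. Lemma 5.1 gives a unifiable formula of size polynomial in $r$ whose unifiers all have depth at least $2^r-2$.

### 5.2 Admissibility

To refute a rule, we need a de Bruijn map whose image contains a given vertex. One extra bit in each letter, corresponding to one fresh variable, is enough to arrange this.

**Lemma 5.4.** Let $S$ be a strongly connected witness of a $\Sigma$-graph $G$, and let $v\in S$. View $G$ as a $(\Sigma\times\{0,1\})$-graph whose edges ignore the extra bit. Then some de Bruijn map into $G$ has $v$ in its image.

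**Theorem 5.5.** A rule $\varphi/\psi$ with parameters in $P$ is not admissible if and only if $G^P_{\varphi,\psi}$ has a strongly connected witness containing a type $\tau$ with $\tau(\psi)=0$. Admissibility with parameters in $\mathsf X$ and in $\mathsf{Alt}_1$ is $\Pi_2^{\exp}$-complete, already for one parameter.

Table 1 collects the results.

| Problem | Complete for | Already with | Theorem |
|---|---|---|---|
| de Bruijn graph mapping | $\Sigma_2^p$ | two letters | 4.4 |
| unifiability in $\mathsf X$, $\mathsf{Alt}_1$ | $\Sigma_2^{\exp}$ | one parameter | 5.2 |
| admissibility in $\mathsf X$, $\mathsf{Alt}_1$ | $\Pi_2^{\exp}$ | one parameter | 5.5 |

*Table 1. Complexity of the three problems.*

## 6 Conclusions and Future Work

We have determined the complexity of the de Bruijn graph mapping problem, and of unifiability and admissibility with parameters in two logics of deterministic frames. The upper bounds rest on one fact: if pairs can be merged, they can be merged quickly, so only short periods can be obstacles.

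Our bound on the memory has degree six in the number of vertices, while Example 5.3 gives only a linear lower bound. It would be interesting to know the right exponent. Our hardness proofs also use a parameter, and we leave open the exact complexity of admissibility without parameters.

## A Proof of Section 2

### Proof of Proposition 2.4

For item 1, the assignment $\chi\mapsto[\theta\chi](x)$ respects the connectives, and it makes $\varphi$ true because $\theta\varphi$ is valid. It has finite memory. The edge condition is the truth definition for parameters and for $\Box$.

For item 2, we first make $h$ respect stops. Let $y$ be the part of $x^*$ that precedes its last stop letter, or any history if $x^*$ has no stop letter. If $x=x'aw$ and $a$ is the last stop letter of $x$, put $\nu(x)=yaw$. If $x$ has no stop letter, put $\nu(x)=x$.

The function $g=h\circ\nu$ respects stops and satisfies $g(x^*)=h(x^*)$. It has memory $n$: either the last $n$ letters of $x$ include a stop letter and determine $\nu(x)$, or they are also the last $n$ letters of $\nu(x)$.

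We claim that $g(x)\xrightarrow{a}g(xa)$. For a go letter, this follows from $\nu(xa)=\nu(x)a$. For a stop letter, we have $h(y)\xrightarrow{a}h(ya)=g(xa)$, and edges with this label impose no condition on their source.

For each variable $\xi$, let $\theta(\xi)$ be a formula of depth at most $n$ that defines $x\mapsto g(x)(\xi)$. Induction on subformulas gives $[\theta\chi](x)=g(x)(\chi)$, where the cases of parameters and of $\Box$ use the edge condition. Hence $\theta\varphi$ is valid, and $[\theta\psi](x^*)=h(x^*)(\psi)$.

Finally, a de Bruijn map over $\Sigma_A$ restricts to one over $\Sigma_P$, by using only the letters that make all atoms outside $P$ false. This gives the last claim. ∎

## B Proofs of Section 3

We use the theorem of Fine and Wilf [5]: a word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.

**Lemma B.1.** If a word $y$ has a period at most $T$, then every factor of $y$ of length $2T$ has the same least period as $y$.

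*Proof.* Let $p$ be the least period of $y$, and let $q\le p$ be that of the factor. Since $p+q\le2T$, the number $\gcd(p,q)$ is a period of the factor, so $q$ divides $p$. The factor therefore contains a block of length $p$ that is a power of a word of length $q$. Since $y$ is a factor of a power of this block, $q$ is a period of $y$. Thus $q=p$. ∎

### Proof of Lemma 3.4

Let $h$ have memory $n$ and image $S$. The edges $h(x)\xrightarrow{a}h(xa)$ show that $S$ is total.

We show by induction on $i\le n$ that $(h(x),h(x'))\in M_i$ whenever $x$ and $x'$ agree on their last $n-i$ letters. For $i=0$ the two vertices are equal. For the inductive step, appending the same letter to both histories extends their agreement by one letter. Hence $M_n=S\times S$.

Reading the last $n$ letters of $x'$ leads from $h(x)$ to $h(x')$, so $S$ is strongly connected. The vertex $h(\cdots uuu)$ has a closed walk labelled $u$, and it equals $h(xu^n)$ for every $x$. It is therefore an anchor of $u$. ∎

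### Proof of Lemma 3.6

Let $h(x)$ be the constant value of the run over the last $N$ times of $x$. It has memory $N+W$. Consider the run over the last $N+1$ times of $xa$. Its last $N$ steps show that its value is $h(xa)$. Its first $N$ steps show that its value is $\sigma(h(x),xa)$. These two vertices are thus equal, and the latter is an $a$-successor of $h(x)$. ∎

### Proof of Lemma 3.7

The *rank* of a pair is the least $i$ such that it belongs to $M_i$. The sets $M_i$ increase strictly until they stabilize, so all ranks are at most $s^2$.

We define $f_w$ together with sets $P_w$, starting from $P_\varepsilon=S$. If $|P_w|\ge2$, choose a pair of distinct vertices of $P_w$ of least rank. For each letter $a$, let $f_{wa}$ send this pair along $a$-edges to a pair of smaller rank. Define all remaining values of $f_{wa}$ by totality, and put $P_{wa}=f_{wa}(P_w)$.

At each step with $|P_w|\ge2$, either the size of the set decreases, or the least rank of a pair of distinct elements decreases. The size therefore decreases at least once in every $s^2$ steps, and it is $1$ after $(s-1)s^2\le T$ steps. ∎

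### Proof of Lemma 3.8

In each conjugacy class of primitive words of length at most $T$, choose a word $u=u_1\cdots u_p$. Choose also an anchor $\gamma_0$ of $u$ and a closed walk

$$\gamma_0\xrightarrow{u_1}\gamma_1\xrightarrow{u_2}\cdots\xrightarrow{u_p}\gamma_p=\gamma_0$$

in $S$. Indices are read modulo $p$.

Let $d(v,e)$ be the least $k\ge0$ such that a path in $S$ labelled $u_{e+1}\cdots u_{e+k}$ leads from $v$ to $\gamma_{e+k}$. Such a path exists: use totality to reach phase $0$, and then use the anchor property. A shortest one repeats no pair of a vertex and a phase, so $d(v,e)<sp\le sT$.

We now define $\rho$. Suppose that the last $2T$ letters of a history have least period $p\le T$. Their last $p$ letters form a primitive word, equal to $u_{e+1}\cdots u_{e+p}$ for a unique chosen word $u$ and a unique phase $e$. Let $\rho$ move $v$ to a $u_e$-successor $v'$ with

$$d(v',e)=\max\bigl(d(v,e-1)-1,\,0\bigr).$$

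On all other histories, let $\rho$ use a fixed successor for each vertex and letter.

Under the hypothesis of the lemma, Lemma B.1 shows that all times in $[i,j]$ select the same word $u$, with consecutive phases. After $sT$ steps, every token has distance $0$, so all tokens are at the same vertex. ∎

### Proof of Lemma 3.9

Encode each letter by $\lambda$ bits. The *identifier* of a time $t$ is the encoding of $z[t-2T+1,t]$. It has $b=2\lambda T$ bits, and $K=bT$.

Put $D_0=\mathbb Z$. Obtain $D_j$ from $D_{j-1}$ by deleting every $t$ whose $j$-th bit is $1$ and which lies within distance $T$ of some $t'\in D_{j-1}$ whose $j$-th bit is $0$. Let $D=D_b$.

1. Membership of $t$ in $D_j$ depends only on the identifiers within distance $jT$ of $t$.
2. If $t$ is deleted in round $j$ because of $t'$, then $t'\in D_j$. Hence every integer is within distance $K$ of a marker.
3. Two markers within distance $T$ have the same identifier. Otherwise they would differ in some bit $j$, and one of them would have been deleted in round $j$. Thus $z[m_i-2T+1,m_{i+1}]$ has the period $m_{i+1}-m_i\le T$. Two consecutive factors of this form overlap in $2T$ letters. By Lemma B.1 they all have the same least period, which is then a period of their union. ∎

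### Proof of Proposition 3.10

Call a marker $m$ *long* if there is no marker in $(m,m+T]$, and *short* otherwise. Put $\Lambda=K+T$. At time $t$, let $m$ be the last marker with $m\le t-\Lambda$. The strategy acts as follows:

- if $m$ is long and $t<m+\Lambda+T$, it applies $f_{z[m+\Lambda,\,t]}$ from Lemma 3.7;
- otherwise it applies $\rho$ from Lemma 3.8.

**The window.** The decision uses only the markers in $[t-\Lambda-2K,\ t-\Lambda+T]$. By Lemma 3.9, these are determined by $z[t-4K-3T+1,t]$. The moves themselves use only the last $2T$ letters. So this is a strategy with window $W=4K+3T$.

**Forgetfulness.** Put $N=5K+2T+sT$. By shift invariance, it suffices to consider the run over $[1,N]$. Once all tokens have met they stay together, so it suffices to find a subinterval with a constant run. Let

$$I=[1-\Lambda,\ N-\Lambda-T+1].$$

Suppose first that $I$ contains a long marker $m$. The times $m+\Lambda,\dots,m+\Lambda+T-1$ lie in $[1,N]$. At these times the strategy applies the $T$ successive maps of Lemma 3.7, whose composite is constant.

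Otherwise all markers in $I$ are short. Let $m'$ and $m''$ be the first and the last of them. Each lies within $2K$ of the corresponding end of $I$, so $m''-m'\ge N-T-4K>0$. By Lemma 3.9, the word $z[m'-2T+1,m'']$ has a period at most $T$.

The interval $J=[m'+\Lambda,m'']$ lies in $[1,N]$, and it has at least $N-T-4K-\Lambda+1>sT$ elements. For $t\in J$, the last marker at or before $t-\Lambda$ belongs to $I$, so it is short. The strategy therefore applies $\rho$ throughout $J$, and this run is constant by Lemma 3.8.

Finally, $N+W=9K+5T+sT=18\lambda s^6+5s^3+s^4\le24\lambda s^6$. ∎

### Proof of Theorem 3.3

Item 1 implies item 2 by Lemma 3.4, and item 2 clearly implies item 3. Item 3 implies item 4 by Proposition 3.10 and Lemma 3.6. Item 4 is a special case of item 1. ∎

## C Proofs of Section 4

### Proof of Lemma 4.2

We use item 2 of Theorem 3.3.

**From the graph to the sentence.** Let $S$ be mergeable with anchors for all non-empty words. An anchor of $c_i$ is one of the two literals on $\alpha_i$, since no other vertex has an incoming $c_i$-edge. The opposite literal is not in $S$, because its only $c_i$-edge is a loop and it could not reach the anchor. So the literals in $S$ define an assignment $\bar\alpha$.

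Every vertex of $S$ has a $c_i$-successor in $S$ for each $i$. Hence no vertex of $S$ contains a literal that is false under $\bar\alpha$.

Let $\bar b\in\{0,1\}^m$, and consider a closed walk in $S$ labelled $\#\bar b$. Its first edge leads to a triple with $j=0$, so the walk is based at some $(t,m,k)$. Bits preserve colours, so the first edge preserves the colour $k$. This forces $t\ne*$.

Along bits, the first component of a triple can change only to $*$. It therefore equals $t$ throughout, and $\bar b$ makes no literal of $C_t$ false. Thus $(\bar\alpha,\bar b)$ satisfies $C_t$, and $\Phi$ is true.

**From the sentence to the graph.** Let $\bar\alpha$ be a successful assignment. Let $S$ consist of all vertices that contain no literal false under $\bar\alpha$. This set is total: one can always move to $o$, to a triple with first component $*$, or to a true literal.

The set $S$ is mergeable. On $c_i$, two tokens move to the true literal on $\alpha_i$. On $\#$, they move to $(*,0,k)$, where $k$ differs from the colours of both tokens, if they have any. After $m+1$ consecutive bits, both are at $o$.

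It remains to find anchors. In a total set, if $u'u''$ has an anchor, then so has $u''u'$. Indeed, let $v$ be the anchor, with closed walk $v\xrightarrow{u'}v'\xrightarrow{u''}v$. Then $v'$ has a closed walk labelled $u''u'$. From any vertex, one reaches $v'$ by reading $u''$, then a power of $u'u''$ leading to $v$, and then $u'$. We may therefore rotate the word $u$.

If $u$ ends with $c_i$, the true literal on $\alpha_i$ is an anchor. If $u$ consists of bits, $o$ is an anchor.

The remaining case is $u=\#w_1\#w_2\cdots\#w_r$, where the $w_i$ are words of bits. Let $e(w,k)$ be the vertex reached from $(*,0,k)$ by reading $w$. From any vertex, the word $\#w$ leads to $e(w,k)$ for every $k$ other than the colour of that vertex. In two or more such rounds, we can thus end with any prescribed $k$. There are three subcases.

- If $r\ge2$, choose colours $k_1,\dots,k_r$ such that cyclically consecutive ones differ. Then $e(w_r,k_r)$ is an anchor.
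- If $r=1$ and $|w_1|\ne m$, then $e(w_1,0)$ is not of the form $(*,m,k)$. It has a $\#$-edge to $(*,0,0)$, and so it is an anchor.
- If $r=1$ and $|w_1|=m$, choose a term $C_t$ satisfied by $(\bar\alpha,w_1)$. Then $(t,m,0)$ has a closed walk labelled $u$ through $(t,0,0)$. From any vertex, one round leads to a triple of non-zero colour, and a second round leads to $(t,m,0)$. So this vertex is an anchor. ∎

### Proof of Lemma 4.3

Duplicating letters does not affect the existence of a de Bruijn map, so we may assume that $\Sigma=\{0,1\}^\lambda$. Encode $a=a_1\cdots a_\lambda$ by

$$c(a)=110\,a_10\,a_20\cdots a_\lambda0,$$

of length $\ell=2\lambda+3$. A codeword contains $11$ only at its beginning, and it ends with $0$. Hence distinct occurrences of codewords never overlap.

The vertices of $G'$ are the pairs $(w,v)$ with $w\in\{0,1\}^{2\ell}$ and $v\in V$. There is an edge $(w,v)\xrightarrow{b}(w',v')$ if $w'$ consists of the last $2\ell$ bits of $wb$ and the following conditions hold:

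- (a) if $w'=c(a')c(a)$ for letters $a'$ and $a$, then $v\xrightarrow{a}v'$ in $G$;
- (b) if a codeword ends $d$ positions before the end of $w'$, with $1\le d<\ell$, then $v'=v$.

The bounds on the construction are immediate.

Let $h$ be a de Bruijn map into $G$. For a binary history $x$, let the first component of $h'(x)$ be the last $2\ell$ bits of $x$. Suppose that a codeword ends fewer than $\ell$ positions before the end of $x$. Decode the maximal sequence of adjacent codewords ending there, pad it on the left with a fixed letter if it is finite, and apply $h$. This gives the second component. If there is no such codeword, take a fixed vertex.

The function $h'$ has finite memory. In situation (a), the decoded history is extended by $a$. In situation (b), it is unchanged. Thus $h'$ is a de Bruijn map.

Conversely, let $h'$ be a de Bruijn map into $G'$. Following its last $2\ell$ edges shows that the first component of $h'(x)$ consists of the last $2\ell$ bits of $x$. For a history $y$ over $\Sigma$, let $h(y)$ be the second component of $h'(c(y))$. When $c(a)$ is appended to $c(y)$, the first $\ell-1$ steps fall under (b) and the last under (a). Hence $h(y)\xrightarrow{a}h(ya)$, and $h$ has finite memory. ∎

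### Proof of Theorem 4.4

Guess a set $S$ and check in polynomial time that it is mergeable, by computing the sets $M_i$. Then choose universally a non-empty word $u$ of length at most $|S|^3$. Compute the relation of being joined by a $u$-labelled path in $S$, and test whether some vertex has a loop in this relation and is reachable from all others. This takes polynomial time, and it is correct by Theorem 3.3.

Hardness follows from Lemmas 4.2 and 4.3. ∎

## D Proofs of Section 5

### Proof of Lemma 5.1

Let $E(v,b,v')$ be the circuit. Use a parameter $p$, variables $\xi_1,\dots,\xi_r$, and a variable $\zeta_g$ for each gate $g$. Let $\varphi_0$ state that every $\zeta_g$ has the correct value and that the output is true, on the inputs

$$v=(\Box\xi_1,\dots,\Box\xi_r),\qquad b=p,\qquad v'=(\xi_1,\dots,\xi_r).$$

The required formula is $\Diamond\top\to\varphi_0$.

Let $\theta$ be a unifier of depth $d$. We may assume that its values contain no atom other than $p$, since replacing the other atoms by $\bot$ preserves validity. On histories of go letters, put $h(x)=([\theta\xi_i](x))_{i\le r}$. Validity gives $E(h(x),b,h(xb))$ for all $x$ and $b$. So $h$ is a de Bruijn map of memory $d+1$.

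Conversely, let $h$ be a de Bruijn map. Given a history $x$ over $\Sigma_{\{p\}}$, replace everything before its last stop letter, if there is one, by zeros, and erase the flags. Write the resulting binary history as $\nu(x)=yb$. Consider the bits of $h(yb)$ and the gate values of $E$ on the input $(h(y),b,h(yb))$. As functions of $x$, they have finite memory and respect stops, so they are defined by formulas. Substitute these formulas for the $\xi_i$ and the $\zeta_g$.

For a go letter $b$ we have $\nu(xb)=\nu(x)b$. Hence the substituted $\varphi_0$ is true at every world that has a successor. ∎

### Proof of Theorem 5.2

The graph $G^P_{\varphi,\varphi}$ has $2^{O(|\varphi|)}$ vertices and letters, and it can be built in exponential time. By Proposition 2.4, the algorithm of Theorem 4.4 applied to this graph decides unifiability in $\Sigma_2^{\exp}$. The depth bound follows from item 4 of Theorem 3.3 and item 2 of Proposition 2.4.

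For hardness, fix a language in $\Sigma_2^{\exp}$. The Cook–Levin construction assigns to each input $w$ a sentence $\Phi_w$ of the form $(*)$, with $m=2^{\mathrm{poly}(|w|)}$, that is true exactly when $w$ is in the language. The existential variables hold the existential guesses. The universal variables hold the universal guesses and the computation table of the deterministic verifier. The terms list the possible local errors in this table and the accepting outcome. Whether a given literal occurs in a given term is decidable in time polynomial in $|w|$.

The vertices and letters of $G_{\Phi_w}$ have encodings of length $O(\log m)$, and each edge test needs at most one such query about a literal. By Lemma 4.3, the binary graph $G'_{\Phi_w}$ also has vertices of length $O(\log m)$ and an edge test polynomial in $|w|$. Treat bit strings that encode no vertex as isolated vertices. We can then construct a circuit for the edge relation in polynomial time. Lemmas 4.2, 4.3 and 5.1 complete the reduction. ∎

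### Proof of Lemma 5.4

Let $\sigma$ be an $N$-forgetful strategy on $S$, given by Proposition 3.10, and let $h$ be its de Bruijn map. Fix a history $y$ and a path

$$h(y)=v_0\xrightarrow{a_1}v_1\xrightarrow{a_2}\cdots\xrightarrow{a_k}v_k=v$$

in $S$ with $k\ge1$. It exists by totality and strong connectivity.

Over $\Sigma\times\{0,1\}$, call a time $t$ a *trigger* if its extra bit is $1$ and the previous $N+k$ extra bits are $0$. The blocks $[t,t+k-1]$ that start at triggers are separated by at least $N$ other times.

Define a strategy $\sigma'$ as follows. At the $j$-th time of a block, if the current vertex is $v_{j-1}$ and the letter is $a_j$, move to $v_j$. In all other cases, apply $\sigma$ and ignore the extra bits.

This strategy has a finite window. Every interval of $2N+k$ times contains $N$ consecutive times outside all blocks, so $\sigma'$ is $(2N+k)$-forgetful. Let $h'$ be its de Bruijn map.

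On the history $y$ with all extra bits $0$, the two strategies agree, so $h'$ takes the value $v_0$. Now append $(a_1,1)(a_2,0)\cdots(a_k,0)$. The first new time is a trigger. By the equation in Lemma 3.6, the map $h'$ follows the chosen path and reaches $v$. ∎

### Proof of Theorem 5.5

Suppose that $\theta$ unifies $\varphi$ but not $\psi$, and let $A\supseteq P$ contain the atoms of its values on the variables of the rule. Proposition 2.4 gives a de Bruijn map into $G^A_{\varphi,\psi}$ whose image $S$ contains a type that makes $\psi$ false. By Lemma 3.4, $S$ is a strongly connected witness over $\Sigma_A$. The edges depend only on the projection of a letter to $\Sigma_P$, and this projection is onto. So $S$ is also a strongly connected witness of $G^P_{\varphi,\psi}$.

Conversely, suppose that such a witness contains a type $\tau$ with $\tau(\psi)=0$. Let $A=P\cup\{\xi\}$ for a fresh variable $\xi$, so that $\Sigma_A=\Sigma_P\times\{0,1\}$. Lemma 5.4 gives a de Bruijn map $h$ into $G^A_{\varphi,\psi}$ and a history $x^*$ with $h(x^*)=\tau$. By Proposition 2.4, some unifier of $\varphi$ makes $\psi$ false at $x^*$. The rule is therefore not admissible.

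Strong connectivity and the presence of $\tau$ can be checked in time polynomial in the size of the type graph. As in Theorem 5.2, non-admissibility is thus in $\Sigma_2^{\exp}$. It is hard for this class, because $\varphi/\bot$ is not admissible exactly when $\varphi$ is unifiable. ∎
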